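# Abundance beyond log canonical singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,\Delta)$ be a proper normal complex pair with arbitrary singularities and with $K_X+\Delta$ nef. We show that $K_X+\Delta$ is semiample if and only if its restriction to the non-log-canonical subscheme is semiample. In arbitrary dimension the proof uses the existence of good minimal models for log canonical pairs, obtained in 2026 preprints of OpenAI. For threefolds, and for fourfolds of positive Iitaka dimension, it uses only published results.

## 1. Introduction

We work over $\mathbb C$. A *normal pair* $(X,\Delta)$ consists of a normal variety $X$ and an effective $\mathbb Q$-divisor $\Delta$ such that $K_X+\Delta$ is $\mathbb Q$-Cartier. The coefficients of $\Delta$ may exceed $1$.

### Known results

Fukuda [Fk] proved that a nef $K_X+\Delta$ is semiample when $(X,\Delta)$ is a proper dlt fourfold and $\kappa(K_X+\Delta)>0$. Fujino [Fn10] treated log canonical (lc) fourfolds with $\kappa>0$. The strongest result now available is the following statement.

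> **(GM$_n$)** Every projective lc pair of dimension at most $n$ with pseudo-effective log canonical divisor has a good minimal model. In particular, a nef log canonical divisor of such a pair is semiample.

For $n\le 3$ this is classical [KMM]. For all $n$ it follows from the preprints [OA1, OA2]. See [HL, §1] for the formulation by Zariski decompositions, which gives minimal models by [BH, Theorem 1.1], and for the Kähler case.

Beyond lc singularities, I know of two kinds of results.

* **With extra positivity.** The base point free theorems of Ambro and Fujino [Am03, Fn11] and Hashizume's theorem [Ha] assume semiampleness on the non-lc locus. They also need an ampleness or bigness hypothesis. For example, [Ha] treats $K_X+\Delta+A$ with $A$ ample.
* **In dimension two.** Enokizono and Moriyama [EM], extending work of Sakai, Fujino and Tanaka, proved abundance for all normal surfaces when $\Delta$ has coefficients at most $1$. In that case the non-lc locus is finite.

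### New results

For a prime divisor $E$ on a birational model $p\colon Y\to X$, let $d_E$ be its coefficient in $\Delta_Y$, where $K_Y+\Delta_Y=p^*(K_X+\Delta)$. Let $\operatorname{Nlc}(X,\Delta)$ be the subscheme defined by the ideal
$$\mathcal I=\{\varphi\in\mathcal O_X:\ \operatorname{ord}_E\varphi\ge d_E-1\text{ for all }E\}.$$
It suffices to test the divisors on one log resolution. This is the maximal non-lc ideal of [FST], and its zero set is the non-lc locus. It contains Fujino's non-lc ideal and the multiplier ideal, so the theorem below also holds for the larger subschemes defined by those ideals.

**Theorem A.** *Let $(X,\Delta)$ be a proper normal pair of dimension $n$ with $K_X+\Delta$ nef. Then $K_X+\Delta$ is semiample if and only if its restriction to the scheme $\operatorname{Nlc}(X,\Delta)$ is semiample.*

The proof takes (GM$_n$) as an input. Abundance for lc pairs is the case $\operatorname{Nlc}(X,\Delta)=\emptyset$, and we do not reprove it. Since [OA1, OA2] are preprints, we also record what is independent of them.

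**Theorem B.** *Theorem A holds without any use of [OA1, OA2] if $n\le3$, or if $n=4$ and $\kappa(X,K_X+\Delta)>0$.*

Fukuda's Main Theorem is the dlt case of the fourfold statement.

**Corollary C.** *Let $(X,\Delta)$ be a proper normal pair with $K_X+\Delta$ nef.*

1. *If the non-lc locus is finite, then $K_X+\Delta$ is semiample. In particular, abundance holds for normal $\mathbb Q$-Gorenstein varieties with arbitrary isolated singularities.*
2. *More generally, $K_X+\Delta$ is semiample if it is ample on the reduced non-lc locus.*
3. *If $K_X+\Delta$ is positive on every curve and the non-lc locus has dimension at most $1$, then $K_X+\Delta$ is ample. The dimension condition holds for every normal threefold when $\Delta$ has coefficients at most $1$.*
4. *The stable base locus of $K_X+\Delta$ is empty or meets the non-lc locus.*

*Proof.* Ampleness does not depend on nilpotents, so Theorem A gives (2), and hence (1). A divisor positive on every curve is ample on any proper scheme of dimension at most $1$, and it is ample on $X$ once it is semiample. This gives (3). Part (4) is immediate. ∎

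Part (1) extends to all dimensions the case of [EM] concerning proper complex surfaces with rational boundary.

**The scheme structure is necessary.** Let $X=\mathbb P(\mathcal E)$, where $\mathcal E$ is the non-split self-extension of the trivial bundle on an elliptic curve. Let $C$ be the section with trivial normal bundle. Then $K_X\sim-2C$, and $C$ is nef with $\kappa(C)=0$. Thus $K_X+3C\sim C$ is nef and trivial on the reduced non-lc locus $C$, but it is not semiample. Here $\operatorname{Nlc}(X,3C)=2C$.

### Method and credit

On a suitable model we write the nef divisor as $L=K+B+G$, where $B$ is a dlt boundary and $G\geq 0$ is supported on $\lfloor B\rfloor$. We run a $(K+B)$-MMP with scaling of $L$. We then propagate semiampleness of $K+B+tL$ backwards along this MMP, by lifting sections from $\operatorname{Supp}G$ through its thickenings.

The main tool is Proposition 3. The given sections on $\operatorname{Nlc}(X,\Delta)$ serve there as a boundary divisor that exists only on a finite thickening.

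Lifting through thickenings of a boundary goes back to Miyaoka and Kawamata [Ka92], and formal lifting is also used in [OA1]. Removing an obstruction by taking roots of the section being lifted is Levine's idea [Le]. See [P1, P2] for recent infinitesimal lifting arguments in families. The Hodge theory follows Esnault–Viehweg [EV] and Kollár. The treatment of a horizontal boundary component comes from [KMM] and [Fk].

## 2. Results used

We use the standard theorems of the MMP [KM], including the negativity lemma, the length bound for extremal rays, and relative Kawamata–Viehweg vanishing. We also use the following.

**(R1) Injectivity** ([Am14]; [Fn17, Theorem 1.1]). Let $W$ be smooth and projective, and let $\Xi$ be a simple normal crossing (snc) $\mathbb Q$-divisor with coefficients in $[0,1]$. Let $D\sim_{\mathbb Q}K_W+\Xi$ be Cartier. For every effective integral divisor $R$ supported on $\Xi$, the maps $H^i(W,D)\to H^i(W,D+R)$ are injective.

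**(R2) Du Bois theory** ([KK, Theorem 1.4]; [Kv]; [Ko, Chapter 6]). A reduced union of lc centres of an lc pair is Du Bois. If $\Sigma\subset Y$ are proper reduced Du Bois schemes, then $H^i_c(Y\setminus\Sigma,\mathbb C)\to H^i(Y,I_\Sigma)$ is surjective.

**(R3) Adjunction and its inversion** ([KM, 5.25]; [Ko, Chapter 4]; [Kk]). Let $V$ be $\mathbb Q$-factorial and klt, let $(V,B)$ be lc, and let $S\le\lfloor B\rfloor$ be reduced. Then $(K_V+B)|_S=K_S+B_S$ with $(S,B_S)$ semi-log-canonical (slc). Let $(S^\nu,B_{S^\nu})$ be its normalization. If $H\ge0$ has no component in $S$, then $(V,B+H)$ is lc near $S$ if and only if $(S^\nu,B_{S^\nu}+H|_{S^\nu})$ is lc.

**(R4) Gluing** ([FG, Theorem 1.4]). The log canonical divisor of a projective slc pair is semiample if its pullback to the normalization is semiample.

**(R5) Descent** ([Fk, Lemma 2], after Fujita). Let $f$ be a surjective morphism of normal proper varieties. If $f^*D$ is semiample, then so is $D$.

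**(R6) Termination** ([LT, Theorem 1.1, Corollaries 1.3 and 1.4]). Assume $n\le4$, or assume that smooth varieties of dimension at most $n$ have relative minimal models whenever their canonical class is relatively pseudo-effective. Let $(V,B+M)$ be a projective $\mathbb Q$-factorial generalized lc pair of dimension $n$ with rational data. Let $M'$ be the pushforward of a nef $\mathbb Q$-divisor from a higher model. Suppose that $(V,B+M+M')$ is generalized lc and $K_V+B+M+M'$ is nef. Then some $(K_V+B+M)$-MMP with scaling of $M'$ terminates.

The assumption in (R6) follows from (GM$_n$). Indeed, a klt pair has a relative good minimal model if its very general fibre has a good minimal model [HX, Theorem 2.12].

## 3. Lifting sections

Throughout this section:

* $V$ is a projective $\mathbb Q$-factorial klt variety of dimension $n$;
* $(V,B)$ is lc;
* $G\ne0$ is an effective $\mathbb Q$-divisor whose reduced support $S$ satisfies $S\le\lfloor B\rfloor$.

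For rational $k>0$ put
$$I_k=\mathcal O_V(-\lceil kG\rceil),\qquad I_k^+=\mathcal O_V(-\lfloor kG\rfloor-S).$$
For small $\delta>0$ we have $I_\delta=I_S$ and $I_{k+\delta}=I_k^+$. The *jumps*, meaning the $k$ with $I_k\ne I_k^+$, are finite in number in each bounded interval.

A *section of a Cartier divisor $D$ modulo $I$* is an element of $H^0(V,\mathcal O_V(D)\otimes\mathcal O_V/I)$. Let $\sigma_i$ be sections modulo ideals contained in $I_S$, and let $c_i\ge0$. We call the formal sum $\sum c_i\sigma_i$ *admissible* if no $\sigma_i$ vanishes identically on a component of $S$ and
$$\Big(S^\nu,\ B_{S^\nu}+\sum c_i\operatorname{div}(\sigma_i|_{S^\nu})\Big)\quad\text{is lc.}$$
By (R3), the pair $(V,B+\sum c_i\operatorname{div}\tilde\sigma_i)$ is then lc near $S$ for any local lifts $\tilde\sigma_i$.

### 3.1. The filtration on a resolution

Let $q\colon W\to V$ be a projective log resolution of $(V,B)$. Write $K_W+B_W=q^*(K_V+B)$ and $G_W=q^*G$. Let $F\ge0$ be a $q$-exceptional $\mathbb Q$-divisor such that $-F$ is $q$-nef and $B_W+F$ has coefficients at most $1$. For $k>0$ and $0<\delta\ll1$, put
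$$\Gamma=B_W+F+kG_W,\qquad C=q^*(B-S)+F,\qquad N=\lceil-\Gamma+\delta(C+G_W)\rceil .$$
Let $T$ be the reduced sum of those components of $G_W$ that are not components of $C$ and have integer coefficient in $\Gamma$. A subscript $E$ denotes the coefficient along a prime divisor $E$.

**Lemma 1.**

(a) *We have $\Gamma+N=T+\Theta$, where $\Theta$ has coefficients in $[0,1]$ and no component in $T$. Moreover $\operatorname{Supp}(T+\Theta)\supset\operatorname{Supp}(C+G_W)$.*

(b) *Every integer $e\ge\max(0,\Gamma_E-1)$ satisfies $e+N_E\ge0$. In particular $N_E\ge0$ if $E$ is not a component of $G_W$.*

(c) *We have $q_*\mathcal O_W(N)=I_k$ and $q_*\mathcal O_W(N-T)=I_k^+$. Both $R^1q_*\mathcal O_W(N)$ and $R^1q_*\mathcal O_W(N-T)$ vanish.*

*Proof.* Part (a) follows directly from the definitions, as does the identity $N-T=\lceil-\Gamma+\delta C\rceil$.

(b) If $E$ is a component of $C+G_W$, then $e+N_E>e-\Gamma_E\ge-1$. Otherwise $E$ is not a component of $q^*B+F$. Then $\Gamma_E<1$ because $V$ is klt, and so $N_E\ge0$. For the last assertion take $e=0$.

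(c) As divisors, $q_*N=-\lceil kG\rceil$ and $q_*(N-T)=-\lfloor kG\rfloor-S$. This gives the two inclusions "$\subset$".

If $\varphi\in I_k$, then $\operatorname{div}\varphi\ge kG$. Hence $\operatorname{ord}_E\varphi\ge k(G_W)_E\ge\max(0,\Gamma_E-1)$ for all $E$, and (b) gives $\varphi\in q_*\mathcal O_W(N)$. If moreover $\varphi\in I_k^+$ and $E\subset T$, then $\operatorname{ord}_E\varphi>k(G_W)_E\ge\Gamma_E-1$. As $\Gamma_E$ is an integer, $\operatorname{ord}_E\varphi\ge\Gamma_E=1-N_E$. This proves the reverse inclusions.

Finally, both $-K_W-\Gamma+\delta(C+G_W)$ and $-K_W-\Gamma+\delta C$ are numerically equivalent over $V$ to the $q$-nef divisor $-(1-\delta)F$. Relative Kawamata–Viehweg vanishing applies. ∎

### 3.2. A Hodge-theoretic lemma

**Lemma 2.** *Let $T+\Theta$ be an snc $\mathbb Q$-divisor on a smooth projective variety. Assume that $T$ is reduced, and that $\Theta$ has coefficients in $[0,1]$ and no component in $T$. Let $r\ge2$ be an integer with $r\Theta$ integral, and let $\Lambda$ be a line bundle on $T$ with an isomorphism $\Lambda^r\cong\mathcal O_T(r\Theta)$.*

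*Let $j\colon T^\circ=T\setminus\operatorname{Supp}\Theta\to T$ be the inclusion. Let $\mathbb K\subset\Lambda^{-1}|_{T^\circ}$ be the rank one local system spanned by the local $r$-th roots of the resulting trivialization of $\Lambda^{-r}|_{T^\circ}$. Then, in the analytic topology,*
$$H^i(T,j_!\mathbb K)\to H^i(T,\Lambda^{-1})$$
*is surjective for all $i$.*

*Proof.* Form the cyclic cover
$$\pi\colon\tilde T=\operatorname{Spec}_T\bigoplus_{l=0}^{r-1}\Lambda^{-l}(\lfloor l\Theta\rfloor)\to T,$$
and let $\Sigma$ be the reduced preimage of $\operatorname{Supp}\Theta$.

In local analytic coordinates, $T=\{z_1\cdots z_p=0\}$ and $\Theta=\sum_{i>p}\theta_i\{z_i=0\}$. Then $\tilde T$ is the product of $\{z_1\cdots z_p=0\}\subset\mathbb C^p$ with the normalization of $\{w^r=\prod_{i>p}z_i^{r\theta_i}\}$. Thus $\tilde T$ and $\Sigma$ are locally reduced unions of invariant subvarieties of toric varieties, and so they are Du Bois. By (R2), the map $H^i_c(\tilde T\setminus\Sigma,\mathbb C)\to H^i(\tilde T,I_\Sigma)$ is surjective.

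This map is $\mu_r$-equivariant. A local section of the summand $l=1$ is $hw$ with $h\in\mathcal O_T(\lfloor\Theta\rfloor)$, and it vanishes on $\Sigma$ exactly when $h\in\mathcal O_T$. So the corresponding eigensheaf of $\pi_*I_\Sigma$ is $\Lambda^{-1}$. The corresponding eigensheaf on the constructible side is $j_!\mathbb K$. ∎

### 3.3. Lifting across one jump

**Proposition 3.** *Let $k>0$, $a\ge0$ and $0<b<1$ be rational. Let $D_1,D_2$ be Cartier divisors such that*
$$bD_2-(K_V+B+kG+aD_1)$$
*is semiample. Let $\sigma$ be a section of $D_1$ modulo $I_k^+$, and let $\tau$ be a section of $D_2$ modulo $I_k$. If $a\sigma+\tau$ is admissible, then $\tau$ lifts to a section modulo $I_k^+$.*

When $a=0$ we take $D_1=0$ and $\sigma=1$.

*Proof.* Add to $B$ a general effective $\mathbb Q$-divisor in the given semiample class. By Bertini's theorem this preserves log canonicity and admissibility. So we may assume
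$$K_V+B+kG+aD_1\sim_{\mathbb Q}bD_2.\tag{1}$$

Choose a finite affine cover $\{U_\alpha\}$ of $V$ and nonzero lifts $\sigma_\alpha,\tau_\alpha$ on $U_\alpha$. Represent them by rational functions $x_\alpha,y_\alpha$, so that $\operatorname{div}\sigma_\alpha=\operatorname{div}x_\alpha+D_1$ and $\operatorname{div}\tau_\alpha=\operatorname{div}y_\alpha+D_2$. The obstruction to lifting $\tau$ is the class
$$[y_\alpha-y_\beta]\in H^1\big(V,(I_k/I_k^+)(D_2)\big).$$

**Step 1: passing to an snc divisor.** The ideals $\mathfrak a=(\sigma_\alpha)+I_S$ and $\mathfrak b=(\tau_\alpha)+I_S$ are globally defined. Their zero sets lie in $S$ and have codimension at least two in $V$. Choose the log resolution $q$ so that $\mathfrak a\mathcal O_W=\mathcal O_W(-F_1)$ and $\mathfrak b\mathcal O_W=\mathcal O_W(-F_2)$. Put
$$F=aF_1+(1-b)F_2 .$$
This divisor is exceptional, and $-F$ is $q$-nef. Over $U_\alpha$ we have $F\le q^*(a\operatorname{div}\sigma_\alpha+\operatorname{div}\tau_\alpha)$. Admissibility therefore shows that $B_W+F$ has coefficients at most $1$.

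We use the notation of Lemma 1 for this $F$, and put $M=\mathcal O_W(N+q^*D_2)|_T$. By Lemma 1(c), $q_*M=(I_k/I_k^+)(D_2)$. The Leray map $H^1(V,q_*M)\to H^1(T,M)$ is injective. It therefore suffices to show that
$$o=[y_\alpha-y_\beta]\in H^1(T,M)$$
vanishes.

Near $T\cap q^{-1}U_\alpha$ we have
$$q^*\operatorname{div}\sigma_\alpha=F_1,\qquad q^*\operatorname{div}\tau_\alpha=F_2.\tag{2}$$
Indeed, at a point of $T$ the principal ideal $\mathfrak a\mathcal O_W$ is generated by $\sigma_\alpha$ or by an element of $I_S$. Elements of $I_S$ vanish on $T$, whereas $F_1$ has no component in $T$. So $\sigma_\alpha$ is a generator. The same argument applies to $\tau_\alpha$.

**Step 2: a flat structure.** By (1), for a sufficiently divisible $r\ge2$ there is a rational $r$-canonical form $\Omega$ on $V$ with divisor $r(bD_2-aD_1-B-kG)$. Put
$$\Omega_\alpha=x_\alpha^{-ra}\,y_\alpha^{rb}\,\Omega .$$
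By (2), its divisor on $W$ near $T\cap q^{-1}U_\alpha$ is $r(F_2-\Gamma)$.

If $h$ is a local generator of $\mathcal O_W(N+q^*D_2)$, then $h/y_\alpha$ has divisor $-N-F_2$ there. Hence $h^{\otimes r}\mapsto(h/y_\alpha)^r\Omega_\alpha$ is an isomorphism
$$\mathcal O_W(N+q^*D_2)^{\otimes r}\cong\omega_W^{\otimes r}(rT+r\Theta)$$
near $T\cap q^{-1}U_\alpha$. The ratios $x_\alpha/x_\beta$ and $y_\alpha/y_\beta$ are units near $T$ by (2). They equal $1$ on the dense subset $T\setminus\operatorname{Supp}F$, and hence on $T$. So these isomorphisms glue on $T$ to
$$M^{\otimes r}\cong\omega_T^{\otimes r}(r\Theta).$$

Apply Lemma 2 to $\Lambda=M\otimes\omega_T^{-1}$. We get a local system $\mathbb K\subset\mathcal Hom(M,\omega_T)|_{T^\circ}$ and a surjection
$$H^{n-2}(T,j_!\mathbb K)\twoheadrightarrow H^{n-2}(T,M^{-1}\otimes\omega_T).\tag{3}$$

**Step 3: the obstruction becomes a coboundary when higher poles are allowed.** Work in the analytic topology. Put $\mathcal Q=\omega_W(*T)/\omega_W$. This is a sheaf on $T$ containing $\omega_T=\omega_W(T)/\omega_W$.

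Let $w\in T^\circ\cap q^{-1}U_\alpha$. By Lemma 1(a), near $w$ we have $F_1=F_2=0$, $\operatorname{Supp}G_W=T$ and $-\Gamma=N-T$. Thus $\Omega_\alpha$ has $r$ meromorphic $r$-th roots $\theta_\alpha$ near $w$. Each is an $n$-form with divisor $N-T$. By Lemma 1(b), it has poles only along $T$.

Each root defines a generator
$$\kappa\colon M\to\omega_T,\qquad h\mapsto(h/y_\alpha)\theta_\alpha \bmod\omega_W,$$
of $\mathbb K$. Multiplying $\theta_\alpha$ by a root of unity multiplies $\kappa$ by the same number. So $\kappa\mapsto b^{-1}\theta_\alpha \bmod \omega_W$ defines a $\mathbb C$-linear map of sheaves $\mathbb K\to\mathcal Q$ on $T^\circ\cap q^{-1}U_\alpha$. Extending by zero gives
$$\rho_\alpha\colon j_!\mathbb K\to\mathcal Q\quad\text{on }T\cap q^{-1}U_\alpha .$$

Suppose that $w$ also lies over $U_\beta$. Write $y_\alpha/y_\beta=1+u$ and $x_\alpha/x_\beta=1+v$. Near $w$ we have $u\in I_k\mathcal O_W$ and $v\in I_k^+\mathcal O_W$. Both functions vanish on $T$, and Lemma 1(c) gives
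$$u\in\mathcal O_W(N),\qquad u^2,\ v\in\mathcal O_W(N-T).$$
Hence $u^2\theta_\beta$ and $v\theta_\beta$ are holomorphic. If $\theta_\alpha$ and $\theta_\beta$ define the same $\kappa$, then, with principal branches,
$$\theta_\alpha=(1+v)^{-a}(1+u)^b\,\theta_\beta\equiv\theta_\beta+bu\,\theta_\beta\pmod{\omega_W}.$$
This says that
$$(\rho_\alpha-\rho_\beta)(\kappa)=\kappa(y_\alpha-y_\beta).$$
Therefore $o$ maps to zero in $H^1(T,\mathcal Hom_{\mathbb C}(j_!\mathbb K,\mathcal Q))$ under the map $h\mapsto(\kappa\mapsto\kappa(h))$.

**Step 4: duality.** Let $\gamma\in H^{n-2}(T,j_!\mathbb K)$. By Step 3, the product $o\cup\gamma\in H^{n-1}(T,\omega_T)$ maps to zero in $H^{n-1}(T,\mathcal Q)$.

The trace map of $T$ is the connecting map $H^{n-1}(T,\omega_T)\to H^n(W,\omega_W)=\mathbb C$, and it factors through $H^{n-1}(T,\mathcal Q)$. So $o\cup\gamma$ has trace zero. By (3), $o$ pairs to zero with all of $H^{n-2}(T,M^{-1}\otimes\omega_T)$. Serre duality and GAGA give $o=0$. ∎

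### 3.4. Lifting to $V$

**Lemma 4.** *Let $D$ be Cartier with $D-(K_V+B+kG)$ semiample. Then every section of $D$ modulo $I_k$ lifts to $H^0(V,D)$.*

*Proof.* Use Lemma 1 with $F=0$. The divisor $N+q^*D-(K_W+T+\Theta)$ is semiample. So $N+q^*D\sim_{\mathbb Q}K_W+\Xi$ for an snc boundary $\Xi$ whose support contains $\operatorname{Supp}G_W$.

By Lemma 1(b), there is an effective integral divisor $R$ supported on $G_W$ with $N+R\ge0$. By the Leray sequence and (R1), the composite
$$H^1(V,I_k(D))\to H^1(W,N+q^*D)\to H^1(W,N+R+q^*D)$$
is injective. It factors through $H^1(V,D)$, because $I_k\subset\mathcal O_V\subset q_*\mathcal O_W(N+R)$. So $H^1(V,I_k(D))\to H^1(V,D)$ is injective, which proves the lemma. ∎

**Proposition 5.** *Put $L=K_V+B+G$. Let $\ell$ be a positive integer with $\ell L$ Cartier, and let $\sigma$ be a section of $\ell L$ modulo $I_1$. Let $\varepsilon>0$ be rational.*

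(i) *Assume (GM$_{n-1}$). Let $t>0$ be rational. Suppose that $P=K_V+B+tL$ is nef, that $P-\varepsilon G$ is semiample, and that $(t/\ell)\sigma$ is admissible. Then $P$ is semiample.*

(ii) *Suppose that $L-\varepsilon G$ is semiample and that $\sigma$ is admissible. Then $\sigma|_S$ lifts to $H^0(V,\ell L)$.*

*Proof.* (i) The pair $(S,B_S+(t/\ell)\operatorname{div}(\sigma|_S))$ is slc, and its log canonical divisor is $\mathbb Q$-linearly equivalent to $P|_S$. So $P|_S$ is semiample by (GM$_{n-1}$) and (R4).

Choose $m>1+1/\varepsilon$ such that $mP$ is Cartier and $mP|_S$ is globally generated. Let $\tau\in H^0(S,mP|_S)$ be general. By Bertini's theorem, $(t/\ell)\sigma+\tau$ is admissible. This property depends only on restrictions to $S$, so it holds for every lift of $\tau$ to a thickening. We show that $\tau$ lifts to $V$.

Put $A=P-\varepsilon G$ and $\lambda=1/(1+t)$, so that $L=\lambda(P+G)$. Define
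$$\beta(k)=\begin{cases}1+k/\varepsilon,&0<k<1,\\ \lambda+(\lambda+k-1)/\varepsilon,&k\ge1.\end{cases}$$
Direct computation gives
$$\beta(k)P-(K_V+B+kG+tL)=\tfrac k\varepsilon\,A\qquad(0<k<1),\tag{4}$$
$$\beta(k)P-(K_V+B+kG)=\tfrac{\lambda+k-1}{\varepsilon}\,A\qquad(k\ge1).\tag{5}$$
Both right-hand sides are semiample. Let $k_*>1$ satisfy $\beta(k_*)=m$. Then $0<\beta(k)<m$ for $0<k<k_*$.

We lift $\tau$ successively across the finitely many jumps $k<k_*$. At each jump we apply Proposition 3 with $D_2=mP$ and $b=\beta(k)/m$.

* For $k<1$, use (4) with $D_1=\ell L$ and $a=t/\ell$. Since $I_1\subset I_k^+$, the section $\sigma$ is defined modulo $I_k^+$, as required.
* For $1\le k<k_*$, use (5) with $a=0$.

We obtain a lift of $\tau$ modulo $I_{k_*}$. By (5) at $k=k_*$ and Lemma 4, it lifts to $V$.

General sections $\tau$ have no common zero, so the stable base locus of $P$ is disjoint from $S$. It is also contained in $S$, because $P=A+\varepsilon G$. Hence it is empty.

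(ii) For $k\ge1$ put $\beta(k)=1+(k-1)/\varepsilon$. Then
$$\beta(k)L-(K_V+B+kG)=\tfrac{k-1}\varepsilon\,(L-\varepsilon G)$$
is semiample. Let $k_*\ge1$ satisfy $\beta(k_*)=\ell$. Lift $\sigma$ across the jumps $1\le k<k_*$ by Proposition 3, with $a=0$, $D_2=\ell L$ and $b=\beta(k)/\ell$. Then apply Lemma 4. ∎

## 4. Proof of Theorem A

Only the "if" direction needs proof. Assume that $K_X+\Delta$ is nef, and semiample on $\operatorname{Nlc}(X,\Delta)$.

### Step 1. An MMP that preserves the nef divisor

Take a log resolution $Y\to X$ with $Y$ projective, and let $L_Y=K_Y+\Delta_Y$ be the pullback of $K_X+\Delta$. Write
$$\Delta_Y=B_Y+G_Y-E_Y,$$
where $G_Y=\sum\max(d_E-1,0)E$ and $E_Y=\sum\max(-d_E,0)E$. Then $B_Y$ is an snc boundary and $\operatorname{Supp}G_Y\subset\lfloor B_Y\rfloor$. The divisor $E_Y$ is exceptional over $X$ and has no component in common with $G_Y$.

On a model $V$ obtained from $Y$ by an MMP, we denote pushforwards by $B_V,G_V,E_V,L_V$, and we put
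$$P_V(t)=K_V+B_V+tL_V .$$

Choose $\iota>0$ with $\iota L_Y$ Cartier, and an integer $t_0>2n\iota$. By (R6), there is a terminating MMP with ample scaling for the generalized pair $(Y,B_Y+t_0L_Y)$.

Every ray contracted in this MMP is $L$-trivial. To see this, suppose inductively that $\iota L$ is nef and Cartier on the current model. The ray is then $(K+B)$-negative, so it is spanned by a curve $\xi$ with $-(K+B)\cdot\xi\le2n$. Since $P(t_0)\cdot\xi<0$, we get $L\cdot\xi=0$. By the contraction theorem $\iota L$ descends, so it remains nef and Cartier on the next model.

Let $V_1$ be the final model. The pair $(V_1,B_{V_1})$ is $\mathbb Q$-factorial and dlt. The divisors $L_{V_1}$ and $K_X+\Delta$ have the same pullback to a common resolution. **It suffices to show that $L_{V_1}$ is semiample.**

Suppose first that the MMP ends with a Mori fibre space $f\colon V_1\to Z$. Then $L_{V_1}\sim_{\mathbb Q}f^*L_Z$ for some $L_Z$, and
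$$G_{V_1}-E_{V_1}=L_{V_1}-(K_{V_1}+B_{V_1})$$
is $f$-ample. So some component of $G_{V_1}$ dominates $Z$. Its strict transform on a common log resolution maps into $\operatorname{Nlc}(X,\Delta)$, so the pullback of $L_Z$ to that strict transform is semiample. By (R5), $L_Z$ is semiample and we are done.

We may therefore assume that $P_{V_1}(t_0)$ is nef. We claim that $E_{V_1}=0$. On a common resolution $u\colon W\to Y$, $q\colon W\to V_1$, write $u^*P_Y(t_0)=q^*P_{V_1}(t_0)+R$, with $R\ge0$ exceptional over $V_1$. Then
$$R+u^*G_Y-u^*E_Y=(1+t_0)u^*L_Y-q^*P_{V_1}(t_0).$$
This divisor is anti-nef over $X$ and has effective pushforward to $X$. By the negativity lemma it is effective. So the strict transform of each component of $E_Y$ occurs in $R$, which proves the claim.

On $V_1$ and all later models we thus have
$$L=K+B+G,\qquad P(t)=(1+t)L-G.\tag{6}$$

### Step 2. An MMP with scaling of $L$

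By (R6), there is a terminating $(K_{V_1}+B_{V_1})$-MMP with scaling of $t_0L_{V_1}$,
$$V_1\dashrightarrow V_2\dashrightarrow\cdots\dashrightarrow V_s .$$
Put $t_i=\min\{t\ge0: P_{V_i}(t)\text{ is nef}\}$. These numbers are rational, and $t_0\ge t_1\ge\dots\ge t_s\ge0$. The following hold.

* Each $(V_i,B_{V_i})$ is $\mathbb Q$-factorial and dlt, and $P_{V_i}(t)$ is nef for $t\in[t_i,t_{i-1}]$.
* The step $V_i\dashrightarrow V_{i+1}$ is $P(t_i)$-trivial.
* Either $t_s=0$, or $t_s>0$ and there is a $(K+B)$-negative Mori fibre space $f\colon V_s\to Z$ that is $P(t_s)$-trivial.

Fix $V=V_i$ and a common log resolution $p\colon W\to X$, $q\colon W\to V$ dominating $Y$. Use the notation $B_W,G_W$ of §3.1. By the negativity lemma,
$$q^*L_V=p^*(K_X+\Delta)+F_0$$
with $F_0\ge0$ exceptional over $V$. For $i=1$ we have $F_0=0$.

For $0\le t\le t_{i-1}$, every step from $Y$ to $V_i$ is $P(t)$-non-positive. So $B_W+tF_0$ is bounded above by the crepant pullback of $B_Y$. In particular,
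$$B_W+tF_0\ \text{ has coefficients at most }1\qquad(0\le t\le t_{i-1}).\tag{7}$$

### Step 3. Transporting sections from the non-lc scheme

Choose an integer $\ell\ge t_0$ such that $\ell(K_X+\Delta)$ and all $\ell L_{V_i}$ are Cartier, and such that $\ell(K_X+\Delta)$ is globally generated on $\operatorname{Nlc}(X,\Delta)$. Let $\sigma_X$ be a general section on that scheme.

**Claim.** *Suppose that $G_{V_i}\ne0$, and let $S$ be its support. Then $\sigma_X$ induces a section $\sigma$ of $\ell L_{V_i}$ modulo $I_1$ such that $(t/\ell)\sigma$ is admissible for $0\le t\le t_{i-1}$. If $i=1$, then $\sigma$ itself is admissible, and these sections have no common zero on $S$ as $\sigma_X$ varies.*

*Proof.* Apply Lemma 1 with $F=0$ and $k=1$. Let $\Delta_W$ be the crepant pullback of $\Delta$. By (6),
$$\Gamma=B_W+G_W=\Delta_W+F_0 .$$

Choose local lifts $s_\alpha$ of $\sigma_X$ on an open cover of $X$. Multiply $p^*s_\alpha$ by the canonical section of $\ell F_0$, and so regard it as a local section of $\ell q^*L_V$. By the definition of $\mathcal I$, the difference of two such sections vanishes along a prime divisor $E\subset W$ to order at least
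$$\max(0,d_E-1)+\ell(F_0)_E\ \ge\ \max(0,\Gamma_E-1).$$
By Lemma 1(b), these differences are sections of $\ell q^*L_V+N$.

Let $N^+$ be the positive part of $N$. It is $q$-exceptional. Our local sections glue to a global section of
$$\mathcal O_W(\ell q^*L_V)\otimes\big(\mathcal O_W(N^+)/\mathcal O_W(N)\big).$$
By Lemma 1(c), the direct image of this sheaf is $\mathcal O_V(\ell L_V)\otimes\mathcal O_V/I_1$. This defines $\sigma$.

Let $S'\subset W$ be the strict transform of a component of $S$. Since $d_{S'}>1$, it maps into $\operatorname{Nlc}(X,\Delta)$. Comparing sections at the generic point of $S'$ gives
$$\operatorname{div}(q^*\sigma|_{S'})=\ell F_0|_{S'}+H,$$
where $H=\operatorname{div}(p^*\sigma_X|_{S'})$ is a general member of a base point free linear system. So the crepant pullback to $S'$ of $B_{S^\nu}+c\operatorname{div}(\sigma|_{S^\nu})$ is
$$(B_W-S'+c\ell F_0)|_{S'}+cH .$$
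For $c=t/\ell\le1$, this divisor has snc support and coefficients at most $1$, by (7) and Bertini's theorem. If $i=1$, then $F_0=0$. In that case we may take $c=1$, and the divisors $H$ have no common point. ∎

### Step 4. The last model

We show that $P_{V_s}(t_s)$ is semiample. If $t_s=0$, it is the nef log canonical divisor of a dlt pair, and (GM$_n$) applies.

Suppose that $t_s>0$. Then $P_{V_s}(t_s)\sim_{\mathbb Q}f^*P_Z$ for some $P_Z$, and $L_{V_s}$ is $f$-ample. By (6), $G_{V_s}$ is $f$-ample, so one of its components dominates $Z$. By the Claim, the restriction of $P_{V_s}(t_s)$ to the normalization of this component is $\mathbb Q$-linearly equivalent to the nef log canonical divisor of an lc pair. It is semiample by (GM$_{n-1}$). By (R5), $P_Z$ is semiample.

### Step 5. Going back along the MMP

Suppose that $P_{V_i}(t_i)$ is semiample. By (6),
$$P_{V_i}(t_{i-1})=c\,P_{V_i}(t_i)+(c-1)G_{V_i},\qquad c=\frac{1+t_{i-1}}{1+t_i}\ge1 .$$
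It follows that $P_{V_i}(t_{i-1})$ is semiample. This is clear if $c=1$ or $G_{V_i}=0$. Otherwise it follows from the Claim and Proposition 5(i), with $\varepsilon=c-1$.

For $i\ge2$, the step $V_{i-1}\dashrightarrow V_i$ is $P(t_{i-1})$-trivial, so $P_{V_{i-1}}(t_{i-1})$ is semiample too. By descending induction, $P_{V_1}(t_0)$ is semiample. Equivalently,
$$L_{V_1}-\frac1{1+t_0}\,G_{V_1}\quad\text{is semiample.}$$

So the stable base locus of $L_{V_1}$ lies in $S=\operatorname{Supp}G_{V_1}$. If $S\neq\emptyset$, the Claim and Proposition 5(ii) give global sections of $\ell L_{V_1}$ with no common zero on $S$. Hence $L_{V_1}$ is semiample. This proves Theorem A. ∎

## 5. Proof of Theorem B

The case $n\le3$ is clear, since (GM$_3$) is classical. Let $n=4$. Then (R6) and (GM$_{n-1}$) are published results. The only remaining use of (GM$_4$) is the case $t_s=0$ of Step 4. There
$$\kappa(K_{V_s}+B_{V_s}+G_{V_s})\ge\kappa(K_X+\Delta)>0,$$
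so the following lemma completes the proof.

**Lemma 6.** *Let $(V,B)$ be a projective $\mathbb Q$-factorial dlt fourfold with $D=K_V+B$ nef. Let $G\ge0$ be a $\mathbb Q$-divisor supported on $\lfloor B\rfloor$, with $\kappa(D+G)>0$. Then $D$ is semiample.*

*Proof.* **Case 1: $D-\varepsilon G$ is not pseudo-effective for any $\varepsilon>0$.** Fix a rational $\eta>0$ with $B-\eta G\ge0$. For $t\gg0$, run a terminating MMP for the generalized pair $(V,(B-\eta G)+tD)$. As in Step 1, it is $D$-trivial.

This MMP ends with a Mori fibre space $f\colon V'\to Z$. The pair $(V',B')$ is lc and crepant to $(V,B)$. The divisor $D'$ is $\mathbb Q$-linearly a pullback from $Z$, and $G'$ is $f$-ample. So a component of $\lfloor B'\rfloor$ dominates $Z$. On its normalization $D'$ is semiample, by adjunction and (GM$_3$). Now (R5) shows that $D'$, and hence $D$, is semiample.

**Case 2: $D-\varepsilon G$ is pseudo-effective for some rational $\varepsilon>0$.** Then $D-\varepsilon'(D+G)$ is pseudo-effective for $\varepsilon'=\varepsilon/(1+\varepsilon)$. By Fukuda's theorem [Fk], it suffices to prove that $\kappa(D)>0$. We follow the method of [Ka85].

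Take a log resolution $q\colon W\to V$ on which the Iitaka fibration $f\colon W\to Z$ of $D+G$ is a morphism. Write $K_W+B'=q^*D+E$, with $B'$ an snc boundary and $E\ge0$ exceptional. Then $f$ is also the Iitaka fibration of $q^*(D+G)+E$.

Let $\Phi$ be a very general fibre, so $\dim\Phi\le3$. The divisor $K_\Phi+B'|_\Phi$ is pseudo-effective and has Iitaka dimension at most $0$. By (GM$_3$), there is a minimal model $\Phi_{\min}$ whose log canonical divisor is $\mathbb Q$-linearly trivial. On a common resolution $\Phi'$ we obtain
$$q^*D|_{\Phi'}\sim_{\mathbb Q}R-E|_{\Phi'},$$
with $R$ exceptional over $\Phi_{\min}$. The left side is nef, so the negativity lemma gives $E|_{\Phi'}-R\ge0$. An effective anti-nef divisor is zero. Therefore $q^*D|_\Phi\sim_{\mathbb Q}0$, and $q^*D$ is $\mathbb Q$-linearly equivalent to a vertical divisor.

By flattening, we may replace $f$ by a birational model that is equidimensional, with $W$ normal and $Z$ smooth. Subtract from the vertical divisor the largest pullback $f^*D_Z$ that leaves an effective remainder. The remainder is $f$-nef, and over each prime divisor of $Z$ it omits a component. By Zariski's lemma it is zero. Thus $q^*D\sim_{\mathbb Q}f^*D_Z$.

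Since $f$ is the Iitaka fibration, $q^*(D+G)-f^*H$ is $\mathbb Q$-linearly effective for some big $\mathbb Q$-divisor $H$ on $Z$. Hence $f^*(D_Z-\varepsilon'H)$ is pseudo-effective, and so is $D_Z-\varepsilon'H$. Therefore $D_Z$ is big, and $\kappa(D)=\dim Z>0$. ∎
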